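# Exact Steady State Statistics and Transition Modes in a Ring of Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rings of noise-driven self-oscillators serve as low-order models of can-annular combustors. We study the ring of $N$ Van der Pol oscillators with saturating resistive coupling introduced by Pedergnana and Noiray, who described its (de-)synchronization transition by projecting onto states of uniform amplitude. We remove this ansatz. The "transition modes" seen in their simulations are shown to be stable equilibria of the averaged system. We classify all equilibria near the bottom of the potential, find that their number is of order $N2^N$, and compute the weak-noise probabilities of the zero-potential states.

At any noise level, we obtain the local stationary statistics in a form independent of $N$, with an exponentially small error. The mean Bloch spectrum depends on the parity of $N$. For even $N$, a rotating wave with wavenumber $b$ carries at most the fraction $1/(N\sin(2\pi|b|/N))$ of the power, and this bound is asymptotically sharp. For odd $N$, a pair of rotating waves can carry all of it. Finally, the stationary pressure statistics of the unaveraged equations are shown to agree with these results to second order in the ratio of growth rate to frequency.

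## 1 Introduction

### 1.1 Thermoacoustic instabilities in can-annular combustors

A flame that releases heat in phase with the pressure fluctuations of its enclosure can sustain acoustic oscillations. In a can-annular combustor, this happens in $N$ nominally identical cans, which communicate through apertures at the turbine inlet. The resulting pressure patterns are usually decomposed into Bloch modes. The wavenumber $b=0$ is the synchronized state, $b=N/2$ is the push-pull mode, and the other values are rotating waves. Engine spectrograms of these components are reported in Ref. [2].

### 1.2 Aeroacoustic coupling between the cans

The flow past an aperture can damp or amplify sound, and its response saturates at large amplitude. Pedergnana and Noiray [1] modeled this by a nonlinear resistive coupling between Van der Pol oscillators. They averaged the equations and projected the resulting potential onto states with equal amplitudes and equal absolute phase differences. This revealed a transition region between the synchronized and push-pull regimes and gave an approximate probability density function (PDF) for the phase differences.

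In the transition region, their simulations settled on mixtures of clockwise and counterclockwise waves, which they called transition modes and regarded as unsteady. They asked whether these modes can be classified, how their complexity depends on $N$, and whether the final pattern can be predicted from the initial condition. They also proposed the transition region as an explanation for the concentration of power at intermediate wavenumbers in a 12-can engine.

### 1.3 Literature review

Rotating waves in rings of Van der Pol oscillators were analyzed by Endo and Mori [3], and noise-induced switching between such waves in Ref. [4]. The gradient structure of averaged oscillator models is pursued further in Refs. [5,6]. A weakly nonlinear theory of can-annular combustors is given in Ref. [7]. To our knowledge, the three questions above have not been answered.

Several of our tools come from other fields. Equilibria in which each element selects one of two wells under a common load are familiar from bistable mass-spring chains [8]. Transfer operators for Ginzburg–Landau chains are used in Ref. [9]. The selection among degenerate minima by fluctuations is known as order by disorder [10].

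Our bound on the Bloch spectrum rests on the spectral representation associated with reflection positivity [11,12]. The same mechanism has recently been used to exclude incommensurate order in quantum magnets [13], and we do not claim it as new. Here it is worked out at finite $N$ for the oscillator ring, where it gives a sharp bound and a parity effect.

Averaging theorems for stochastically perturbed linear oscillators give weak convergence, uniformly in time, under moment and mixing hypotheses [14,15]. Convergence of stationary measures, in some cases uniformly in the number of oscillators, is proved in Ref. [16]. For the present model, we establish the required moment bounds and obtain a second-order rate by the Poisson equation method [17].

### 1.4 Overview

Section 2 introduces the model. In Sec. 3, we find the minima of the potential and classify the transition modes. Section 4 contains the exact stationary statistics and their extension to the unaveraged system. Consequences and limitations are discussed in Sec. 5, and Sec. 6 concludes. The longer proofs are given in the appendices.

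## 2 Theoretical model

The model of Ref. [1] for the acoustic pressures $\eta_j$, with $j$ taken modulo $N\ge3$, is

$$
\ddot\eta_j+\omega_0^2\eta_j=(2\nu-\kappa\eta_j^2)\dot\eta_j+\sum_{l=j\pm1}\big[\lambda+\vartheta(\eta_l-\eta_j)^2\big](\dot\eta_l-\dot\eta_j)+\xi_j. \tag{1}
$$

Here $\nu,\kappa,\vartheta>0$, $\lambda\in\mathbb R$, and the $\xi_j$ are independent white noises of intensity $\Gamma$. We use the parameters

$$
\Lambda=\frac{2\lambda}{\nu},\qquad K=\frac{16\vartheta}{\kappa},\qquad G=\frac{\kappa\Gamma}{8\nu^2\omega_0^2},\qquad \epsilon=\frac{\nu}{\omega_0},\qquad s=-\frac{\Lambda}{K}.
$$

The transition region is $0<s<1$. Neither $K$ nor $\Lambda$ is assumed to be small.

Let $\tau=\nu t$ and $X=\eta/A_*$, where $A_*^2=8\nu/\kappa$. In these variables, the deterministic right-hand side of Eq. (1) becomes $-\frac{d}{d\tau}\nabla W(X)$, with

$$
W(X)=\sum_j\Big[-X_j^2+\tfrac23X_j^4+\tfrac{\Lambda}{4}(X_j-X_{j-1})^2+\tfrac{K}{24}(X_j-X_{j-1})^4\Big].
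$$

Introduce the Liénard variable $Y=-\epsilon\,(dX/d\tau+\nabla W(X))$ and set $u=X+iY\in\mathbb C^N$. Then Eq. (1) is equivalent to the *fast system*

$$
du=\big[i\epsilon^{-1}u-\nabla W(X)\big]d\tau+i\sqrt G\,d\beta, \tag{2}
$$

where $\beta$ is a standard Wiener process in $\mathbb R^N$.

We write $u_j=A_je^{i\varphi_j}$, $\Delta_j=\varphi_j-\varphi_{j-1}\in(-\pi,\pi]$, and

$$
x_j=|u_j|^2,\qquad y_j=\tfrac14|u_j-u_{j-1}|^2 .
$$

The means of $(\operatorname{Re}e^{i\phi}z)^2$ and $(\operatorname{Re}e^{i\phi}z)^4$ over $\phi$ are $|z|^2/2$ and $3|z|^4/8$. Hence the mean of $W(\operatorname{Re}e^{i\phi}u)$ is, up to a constant,

$$
H(u)=\frac14\sum_j\big[(x_j-1)^2+K(y_j-s)^2\big]. \tag{3}
$$

The averaged *slow-flow system* and, for $G>0$, its stationary PDF on $\mathbb C^N\cong\mathbb R^{2N}$ are

$$
du=-\nabla H\,d\tau+\sqrt{G/2}\,dw,\qquad \mathcal P^\infty(u)=Z^{-1}e^{-4H(u)/G}, \tag{4}
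$$

where $w$ is a standard Wiener process in $\mathbb R^{2N}$.

In polar coordinates, Eq. (4) is the slow flow of Ref. [1], whose potential is $\mathcal V=\nu A_*^2H-(\Gamma/4\omega_0^2)\sum_j\ln A_j$ up to a constant. The logarithm already accounts for the polar Jacobian. The PDF of $(\eta,\dot\eta)$ stated in Ref. [1] therefore contains a superfluous factor $\prod_jA_j$.

The function $H$ is invariant under $u\mapsto e^{i\phi}u$, so its nonzero equilibria come in circles. A Bloch mode is a state $u_j\propto e^{iq_bj}$ with $q_b=2\pi b/N$.

## 3 Potential landscape of the deterministic system

Let $G=0$. Bounded trajectories of a real-analytic gradient flow converge to a single equilibrium [18]. Since $H$ is a coercive polynomial, every trajectory of Eq. (4) does so. The slow flow thus has no persistently unsteady solutions.

In the transition region, define the angle $\alpha\in(0,\pi)$ by

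$$
\cos\alpha=1-2s=1+2\Lambda/K. \tag{5}
$$

For a sign sequence $k\in\{\pm1\}^N$, let $m(k)=\sum_jk_j$, and let $d(k)$ be the number of indices $j$ with $k_j\ne k_{j+1}$.

**Theorem 1.** Let $\sigma=\sin^2(\pi\lfloor N/2\rfloor/N)$.

(a) For $s\le0$, the global minima of $H$ are the synchronized states with $A_j=1$.

(b) For $s\ge\sigma$, they are the Bloch modes $b=\pm\lfloor N/2\rfloor$ with $A_j^2=(1+Ks\sigma)/(1+K\sigma^2)$.

(c) For $0<s<1$, the zeros of $H$ are the states

$$
A_j=1,\qquad \Delta_j=k_j\alpha,\qquad m(k)\alpha\in2\pi\mathbb Z. \tag{6}
$$

For even $N$, these form at least $\binom{N}{N/2}$ circles, with equality if $\alpha/\pi$ is irrational.

*Proof.* In case (a), Eq. (3) is smallest exactly when all $x_j=1$ and all $y_j=0$. In case (c), $H=0$ means $x_j=1$ and $\sin^2(\Delta_j/2)=s$, and the ring must close. Every $k$ with $m(k)=0$ satisfies the closure condition.

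For (b), let $\bar x,\bar y$ denote averages over $j$. Fourier expansion gives $\bar y\le\sigma\bar x$, with equality only on the span of the modes $b=\pm\lfloor N/2\rfloor$. By convexity,

$$
4H/N\ge(\bar x-1)^2+K(\bar y-s)^2,
$$

with equality only if $x_j$ and $y_j$ are constant. On the half-plane $\bar y\le\sigma\bar x$, the right-hand side has its unique minimum on the boundary, at the stated value of $\bar x$. For even $N$, the span is the push-pull mode. For odd $N$, the state $z_+e^{iq_bj}+z_-e^{-iq_bj}$ has constant modulus only if $z_+z_-=0$. ∎

For $K=1/3$ and $\Lambda=-0.1,-0.3$, Eq. (5) gives $\alpha\approx1.159$ and $2.498$. These match the values $1.15$ and $2.50$ found by simulation in Ref. [1]. For $\Lambda=-0.3$, we have $\cos\alpha=-4/5$, so $\alpha/\pi$ is irrational. A ring with $N=12$ then has exactly $924$ circles of global minima, none of which is a Bloch mode.

There are many more stable states than those in Eq. (6). Call $u$ *regular* if none of the triangles $(0,u_{j-1},u_j)$ is degenerate. A regular state has a *label* $(k,n)$, given by

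$$
k_j=\operatorname{sign}\Delta_j,\qquad n=\frac1{2\pi}\sum_j\Delta_j\in\mathbb Z .
$$

Define the mismatch and the compliance of a label by

$$
\chi=2\pi n-m(k)\alpha,\qquad \mathcal C(k)=\frac{8\,[N+Ks^2(N-d(k))]}{K\sin^2\alpha}. \tag{7}
$$

Let $\mathcal B_r$ be the set where $|x_j-1|\le r$ and $|y_j-s|\le r$ for all $j$.

**Theorem 2.** Let $0<s<1$. There are $\delta,c,h>0$, depending on $K$ and $s$ but not on $N$, with the following properties.

(a) All states in $\mathcal B_{2\delta}$ are regular, and $\mathcal B_\delta$ contains every state with $H<h$. Each label belongs to at most one circle of equilibria in $\mathcal B_{2\delta}$. Every such circle is a local minimum of $H$, nondegenerate in the transverse directions, and hence exponentially stable. It is a Bloch mode if and only if $k$ is constant.

(b) If $|\chi|\le cN$, the circle with label $(k,n)$ exists and lies in $\mathcal B_\delta$. Uniformly in $N$ and in the label, its potential is

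$$
H_{k,n}=\frac{\chi^2}{2\,\mathcal C(k)}\Big[1+O\big(|\chi|/N\big)\Big]. \tag{8}
$$

(c) For such a label, every trajectory that starts in $\mathcal B_{2\delta}$ with label $(k,n)$ and with $H<H_{k,n}+h$ converges to this circle.

(d) For fixed $N$ and small $\epsilon$, each circle in (a) continues to an orbitally stable limit cycle of the noise-free system (1).

The proof is given in Appendix A. For each $k$, at least $cN/\pi-1$ integers $n$ satisfy the condition in (b), while always $|n|<N/2$. The number of stable circles in $\mathcal B_{2\delta}$ therefore satisfies

$$
(cN/\pi-1)\,2^N\le\#\le N\,2^N . \tag{9}
$$

At most $N$ of them are Bloch modes. The others are the transition modes.

There is also a fully explicit criterion for the label to be final. If $-1\le\Lambda<0$, $0<s<1$, and at some time

$$
H<h_*=\frac K4\min\Big\{s^2,\frac{(1-s)^2}{1+K}\Big\}, \tag{10}
$$

then the state is regular and its label never changes afterwards (Appendix A). If its signs are mixed, the limit is not a Bloch mode.

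## 4 Steady state statistics of the noise-driven system

Let $G>0$, and let $\mathbb E$ denote expectation under $\mathcal P^\infty$.

### 4.1 Amplitudes and phase differences

The PDF in Eq. (4) factorizes as $Z^{-1}\prod_j\mathcal T(u_{j-1},u_j)$, where

$$
\mathcal T(u,v)=\exp\Big\{-\frac1G\Big[\tfrac12(|u|^2-1)^2+\tfrac12(|v|^2-1)^2+K\big(\tfrac14|u-v|^2-s\big)^2\Big]\Big\}. \tag{11}
$$

This kernel is symmetric, strictly positive and square integrable. It defines a compact self-adjoint operator on $L^2(\mathbb C)$, with eigenvalues $\ell_a$ and a real orthonormal eigenbasis $\psi_a$.

By Jentzsch's extension of the Perron–Frobenius theorem, the largest eigenvalue $\ell_0$ is simple, $\psi_0>0$, and $\gamma=\sup_{a\ne0}|\ell_a|/\ell_0<1$. Simplicity and rotation invariance make $\psi_0$ a function of the amplitude alone. It is thus determined by a one-dimensional integral equation that does not involve $N$.

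**Theorem 3.** For all parameters and $1\le r\le N-1$, the joint PDF of $u_0,\dots,u_r$ differs in $L^1$ from

$$
\mathcal P_r=\ell_0^{-r}\,\psi_0(A_0)\,\psi_0(A_r)\prod_{j=1}^r\mathcal T(u_{j-1},u_j) \tag{12}
$$

by at most $2\ell_0^{-2}\|\mathcal T\|_2^2\,\gamma^{N-r-1}$. Under $\mathcal P_r$, the phase differences are conditionally independent given the amplitudes. Their signs are independent and uniform, and are independent of all $A_j$ and $|\Delta_j|$.

*Proof.* Put $\hat{\mathcal T}=\mathcal T/\ell_0$. The exact marginal is the normalization of

$$
g=\hat{\mathcal T}^{N-r}(u_r,u_0)\prod_{j=1}^r\hat{\mathcal T}(u_{j-1},u_j).
$$

Integrating out $u_1,\dots,u_{r-1}$ and applying the Cauchy–Schwarz inequality gives

$$
\|g-\mathcal P_r\|_1\le\|\hat{\mathcal T}^r\|_2\,\|\hat{\mathcal T}^{N-r}-\psi_0\otimes\psi_0\|_2\le\|\hat{\mathcal T}\|_2^2\,\gamma^{N-r-1}.
$$

Normalizing $g$ at most doubles this distance. At fixed amplitudes, Eq. (12) is a product of even functions of the individual $\Delta_j$, which proves the remaining claims. ∎

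In particular, the PDF of one phase difference converges exponentially fast in $N$ to

$$
\mathcal P_\Delta(\Delta)=\frac{2\pi}{\ell_0}\int_0^\infty\!\!\int_0^\infty\psi_0(A)\,\psi_0(A')\,\mathcal T(A,A'e^{i\Delta})\,AA'\,dA\,dA'. \tag{13}
$$

This replaces the projected PDF of Ref. [1] and holds at every noise level.

### 4.2 Selection of patterns by weak noise

**Theorem 4.** Let $0<s<1$, and suppose that states of the form (6) exist, as they do for every even $N$. As $G\to0$, the stationary law converges, with all moments, to a mixture of the uniform laws on these circles. The weight of the circle with signs $k$ is proportional to

$$
\big[N+Ks^2\,(N-d(k))\big]^{-1/2}. \tag{14}
$$

The proof is given in Appendix A. Although these states have the same potential, noise favors those whose direction of rotation alternates most often.

### 4.3 Power of the Bloch modes

Define the mean Bloch powers and their sum over $b$ modulo $N$ by

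$$
S_b=\mathbb E\Big|\frac1N\sum_ju_je^{-iq_bj}\Big|^2,\qquad S_{\rm tot}=\sum_bS_b=\mathbb E A_j^2 .
$$

We have $S_b>0$, and $S_{-b}=S_b$ by reflection symmetry. We also need the Poisson kernel

$$
P_\rho(q)=\frac{1-\rho^2}{1-2\rho\cos q+\rho^2}.
$$

**Theorem 5.** Let $N$ be even. For all $\Lambda\in\mathbb R$ and $K,G>0$, the values $1/S_b$, $b=0,\dots,N/2$, form a concave function of $\sin^2(\pi b/N)$. In particular, the largest power is attained at $b=0$ or $b=N/2$. Moreover,

$$
\frac{S_b}{S_{\rm tot}}\le\frac1{N\sin(2\pi b/N)},\qquad 0<b<N/2. \tag{15}
$$

**Theorem 6.** (a) Let $N$ be odd, let $0<b<N/2$ be coprime to $N$, and let $\Lambda=-K\sin^2(\pi b/N)$. As $G\to0$, we have $S_{\pm b}\to1/2$, and all other powers tend to zero.

(b) Let $0<s<1$, and let $N\to\infty$ through even values with $2\pi b/N\to q\in(0,\pi)$. Then

$$
\lim_{G\to0}\lim_{N\to\infty}\frac{NS_b}{S_{\rm tot}}=P_{\cos\alpha}(q). \tag{16}
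$$

For $\cos\alpha=\tan(\pi/4-q/2)$, this limit equals $1/\sin q$. The bound (15) is therefore asymptotically sharp.

Both theorems are proved in Appendix B. Equation (16) describes the transition in closed form. As $\Lambda$ decreases from $0$ to $-K$, the peak at $b=0$ broadens, the spectrum becomes flat at $\Lambda=-K/2$, and a peak then grows at $b=N/2$. The preferred phase difference $\alpha$ sweeps through all intermediate values, but the spectral peak does not follow it.

### 4.4 Validity for the fast system

Let $\mathcal S$ be the class of smooth functions on $\mathbb R^{2N}$ that grow at most polynomially, together with each of their derivatives. Let $\pi_0$ be the law with density $\mathcal P^\infty$.

**Theorem 7.** Fix $N$, $\Lambda$ and $K,G>0$. For $0<\epsilon\le1/2$, the fast system (2) has a stationary law. For each $f\in\mathcal S$, there is a constant $C_f$, independent of $\epsilon$, such that every stationary law $\pi_\epsilon$ satisfies

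$$
|\pi_\epsilon(f)-\pi_0(f)|\le C_f\,\epsilon .
$$

If $f(\bar u)=f(u)$, and in particular if $f$ depends only on the pressures, then

$$
|\pi_\epsilon(f)-\pi_0(f)|\le C_f\,\epsilon^2. \tag{17}
$$

The proof is given in Appendix C. Under $\pi_0$, rotation invariance gives $\mathbb E[X_jX_l]=\frac12\operatorname{Re}\mathbb E[\bar u_ju_l]$. The Bloch components $\eta_b=N^{-1}\sum_j\eta_je^{-iq_bj}$ of the pressure in Eq. (1) thus satisfy

$$
\pi_\epsilon\big(|\eta_b|^2\big)=\tfrac12A_*^2\,\big[S_b+O(\epsilon^2)\big]. \tag{18}
$$

For $\nu=25\ \mathrm{s}^{-1}$ and $\omega_0/2\pi=255$ Hz, as in Ref. [1], $\epsilon^2\approx2.4\times10^{-4}$.

## 5 Discussion

The three questions of Ref. [1] now have the following answers near the bottom of the potential.

- Transition modes are equilibria, classified by a sign sequence and a winding number (Theorem 2). The small periodic modulation reported in Ref. [1] cannot persist in an exact solution of the slow flow.
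- Their number grows like $N2^N$, by Eq. (9).
- The final pattern can be read off from the initial state under the condition of Theorem 2(c). The final label can be read off under condition (10).

Our results also bear on the interpretation of engine data. Reference [1] compares the dominance of $b=3,4$ in a 12-can engine [2] with a simulation in which $b=4,5$ appear dominant. That comparison uses decibel levels averaged over a finite record. By Theorem 5, such a peak cannot occur in the stationary mean power of the averaged model, for any parameters. For $N=12$, the four modes $b=\pm3,\pm4$ together carry at most $1/6+1/(3\sqrt3)<36\%$ of the power. By Eq. (18), the fast system can violate these constraints only at order $\epsilon^2$.

The proof of Theorem 5 uses only the nearest-neighbor product form of the PDF, the symmetry and square integrability of the kernel, and finite second moments. Changing the resistive saturation laws therefore cannot produce an intermediate peak either. A persistent peak of this kind in an even ring points to an effect outside the model, such as reactive coupling, longer-range coupling or unequal cans.

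Some questions remain open. Theorem 2 does not exclude further stable states outside $\mathcal B_{2\delta}$, and its basin criterion is only sufficient. For odd $N$ and $0<s<\sigma$, when Eq. (6) has no solution, we have not identified the global minimizer in closed form. For large $N$, it is one of the states of Theorem 2, because Eq. (8) gives $\min H=O(1/N)$. Finally, the constants in Theorem 7 depend on $N$ and $G$, and we have not evaluated them.

## 6 Conclusions

We have replaced the projected description of a noise-driven ring of Van der Pol oscillators by an exact one. The transition region contains exponentially many stable patterns, each specified by a winding number and a local choice of rotation direction. In large rings, these directions are independent in the steady state. In rings of any even size, no rotating wave can dominate the mean spectrum, whereas in odd rings it can. The stationary pressure statistics of the original equations agree with the averaged theory to second order in $\nu/\omega_0$.

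## Appendix

### A Classification and weights of the equilibria

**Coordinates.** For a regular state, the law of cosines gives $\Delta_j=k_j\,\theta(x_{j-1},x_j,y_j)$, where

$$
\theta(x,x',y)=\arccos\frac{x+x'-4y}{2\sqrt{xx'}}.
$$

Write $p=(x_1,\dots,x_N,y_1,\dots,y_N)$ and $F_k(p)=\sum_jk_j\theta(x_{j-1},x_j,y_j)$. Since $\partial_y\theta>0$, the states with label $(k,n)$ are smoothly parametrized by the phase $\varphi_N$ and a point $p$ on the hypersurface $F_k(p)=2\pi n$. In these coordinates, the potential is exactly quadratic:

$$
H=\tfrac12(p-p^*)^TD^{-1}(p-p^*),
$$

where $p^*=(1,\dots,1,s,\dots,s)$ and $D=\operatorname{diag}(2,\dots,2,2/K,\dots,2/K)$.

At $(1,1,s)$, we have $\theta=\alpha$, $\partial_x\theta=\partial_{x'}\theta=-s/\sin\alpha$ and $\partial_y\theta=2/\sin\alpha$. Using $\sum_j(k_j+k_{j+1})^2=4(N-d(k))$, we obtain

$$
F_k(p^*)=m(k)\alpha,\qquad \nabla F_k(p^*)^TD\,\nabla F_k(p^*)=\mathcal C(k). \tag{19}
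$$

**Proof of Theorem 2.** Choose $\delta_0>0$ so that all triangles are nondegenerate on the box $\mathcal B_{\delta_0}$. Each coordinate enters at most two terms of $F_k$. Hence there is $M\ge1$, independent of $N$ and $k$, such that on this box

$$
\|D\nabla F_k\|_\infty\le M,\qquad \|DF_k''\|_{\infty\to\infty}\le M,\qquad \frac2K\Big|\frac{\partial F_k}{\partial y_j}\Big|\ge\frac1M. \tag{20}
$$

Here $F_k''$ is the Hessian. Set

$$
J_0=\frac{\min(1,\delta_0)}{2M},\qquad \delta=\frac{J_0}{2M},\qquad c=\frac{K\delta}{3M^3},\qquad h=\frac{\min(1,K)\,\delta^2}{8}.
$$

Then $2\delta\le\delta_0$, and Eq. (3) shows that $H<h$ implies $p\in\mathcal B_\delta$.

*Uniqueness.* By the Lagrange multiplier rule, the equilibria with label $(k,n)$ are the solutions of

$$
p=p^*+J\,D\nabla F_k(p),\qquad F_k(p)=2\pi n, \tag{21}
$$

with $J\in\mathbb R$. If $p\in\mathcal B_{2\delta}$, the last bound in Eq. (20) gives $|J|\le2\delta M=J_0$.

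For $|J|\le J_0$, the right-hand side of the first equation maps $\mathcal B_{\delta_0}$ into $\mathcal B_{\delta_0/2}$ and is a contraction with factor $1/2$ in the maximum norm. It has a unique fixed point $p(J)$, which is smooth in $J$ and satisfies $\|p(J)-p^*\|_\infty\le M|J|$.

The eigenvalues of $JDF_k''$ have modulus at most $1/2$. Thus $Q=D^{-1}-JF_k''$ satisfies

$$
\tfrac12D^{-1}\le Q\le\tfrac32D^{-1}\quad\text{on }\mathcal B_{\delta_0}. \tag{22}
$$

Differentiating the fixed point equation gives $p'(J)=Q^{-1}\nabla F_k$. Therefore

$$
\frac{d}{dJ}F_k(p(J))=\nabla F_k^TQ^{-1}\nabla F_k\ge\tfrac23\nabla F_k^TD\nabla F_k\ge\frac{KN}{3M^2}. \tag{23}
$$

The second equation in (21) has at most one solution $J$, which proves uniqueness. For constant $k$, uniqueness and cyclic symmetry force $x_j$ and $y_j$ to be constant, so the state is a Bloch mode. For nonconstant $k$, the $\Delta_j$ are unequal, so it is not.

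*Stability.* Let $\bar p=p(J)$ solve Eq. (21). The function $H-JF_k$ has zero gradient at $\bar p$ and Hessian $Q$ on the convex box. For all $p\in\mathcal B_{\delta_0}$ with $F_k(p)=2\pi n$, Eq. (22) therefore gives

$$
H(p)-H(\bar p)\ge\tfrac14(p-\bar p)^TD^{-1}(p-\bar p)\ge\tfrac18\min(1,K)\,\|p-\bar p\|_\infty^2. \tag{24}
$$

This completes the proof of (a).

*Existence and potential.* If $|\chi|\le cN$, Eqs. (19) and (23) give a solution with $|J|\le3M^2|\chi|/(KN)\le\delta/M$. Thus $\bar p\in\mathcal B_\delta$.

Along the curve $p(J)$, Eq. (20) shows that $\nabla F_k=\nabla F_k(p^*)+O(J)$ in the maximum norm and that $Q^{-1}=D+O(J)$ in the operator norm. Since $\mathcal C(k)$ is of order $N$, we obtain $dF_k/dJ=\mathcal C(k)[1+O(J)]$. Also, $dH/dJ=J\,dF_k/dJ$ by Eq. (21). Integration yields

$$
\chi=\mathcal CJ\,[1+O(J)],\qquad H=\tfrac12\mathcal CJ^2\,[1+O(J)].
$$

Together with the bound on $|J|$, this gives Eq. (8) and proves (b).

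*Basin.* Under the hypothesis of (c), Eq. (24) gives $\|p-\bar p\|_\infty<\delta$ for as long as the trajectory stays in $\mathcal B_{2\delta}$, because $H$ does not increase. The trajectory therefore never reaches the boundary of $\mathcal B_{2\delta}$, and it keeps its label. Its limit is an equilibrium with that label, which is unique by (a).

*Limit cycles.* Let $u^0$ lie on one of the circles. Integrating the noise-free Eq. (2) over the time $2\pi\epsilon(1+\epsilon\zeta)$ gives the smooth map

$$
u\mapsto u+2\pi\epsilon\,\big[i\zeta u-\nabla H(u)+O(\epsilon)\big].
$$

Restrict $u-u^0$ to be orthogonal to $iu^0$. At $u=u^0$ and $\zeta=\epsilon=0$, the bracket vanishes. Its derivative with respect to $(u,\zeta)$ is invertible there, because the kernel of $H''(u^0)$ is spanned by $iu^0$. The implicit function theorem gives a periodic orbit with $u=u^0+O(\epsilon)$ and $\zeta=O(\epsilon)$. Its monodromy matrix is $I-2\pi\epsilon H''(u^0)+O(\epsilon^2)$, so $2N-1$ Floquet multipliers lie inside the unit circle. This proves (d). ∎

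**Proof of criterion (10).** It suffices to show that a state with a degenerate triangle has $H\ge h_*$. Let $A,A'$ be the two amplitudes of that triangle, so that $y=(A\pm A')^2/4$.

For the plus sign, $y\ge x:=\min(A^2,A'^2)$. Minimizing over the half-plane $y\ge x$ gives

$$
4H\ge(x-1)^2+K(y-s)^2\ge\frac{K(1-s)^2}{1+K}.
$$

For the minus sign, $2y\le(A-1)^2+(A'-1)^2\le(A^2-1)^2+(A'^2-1)^2$. Since $Ks=-\Lambda\le1$, this gives $4H\ge2y+K(y-s)^2\ge Ks^2$. ∎

**Proof of Theorem 4.** Near a circle (6) with label $(k,n)$, Lebesgue measure on $\mathbb C^N$ is

$$
2^{-N}\prod_j\partial_y\theta(x_{j-1},x_j,y_j)\;\delta_{\rm D}\big(F_k(p)-2\pi n\big)\,dp\,d\varphi_N,
$$

where $\delta_{\rm D}$ is the Dirac function. At $p^*$, the product equals $(2/\sin\alpha)^N$ for every $k$. Up to a factor independent of $k$, the weight $e^{-4H/G}$ is the Gaussian density with mean $p^*$ and covariance $GD/4$.

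Substitute $p=p^*+\sqrt G\,p'$ and let $G\to0$ (Laplace's method). The integral of this Gaussian density against the Dirac function is asymptotic to the density at zero of $\nabla F_k(p^*)\cdot(p-p^*)$. By Eq. (19), that value is $(\pi G\,\mathcal C(k)/2)^{-1/2}$.

Outside fixed neighborhoods of the circles, $H$ is bounded away from zero and grows quartically. This region contributes an exponentially small amount to every moment. The limiting weights are thus proportional to $\mathcal C(k)^{-1/2}$, which is Eq. (14). ∎

### B Derivation of the Bloch spectrum

**Proof of Theorem 5.** Let $\Xi(r)=\mathbb E[\bar u_0u_r]$. We first show that

$$
\Xi(r)=\int_{[-1,1]}\frac{\rho^r+\rho^{N-r}}{1+\rho^N}\,d\mu_N(\rho),\qquad 0\le r\le N, \tag{25}
$$

for a positive measure $\mu_N$. Setting $r=0$ shows that its mass is then $S_{\rm tot}$.

For a bounded function $f:\mathbb C\to\mathbb C$, put $f_{aa'}=\int\psi_af\psi_{a'}=f_{a'a}$. With the convention $0^0=1$,

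$$
Z\,\mathbb E\big[\overline{f(u_0)}f(u_r)\big]=\operatorname{Tr}\big(\bar f\,\mathcal T^rf\,\mathcal T^{N-r}\big)=\sum_{a,a'}|f_{aa'}|^2\,\ell_a^{\,r}\ell_{a'}^{\,N-r}.
$$

The sum converges absolutely, because $|\ell_a|^r|\ell_{a'}|^{N-r}\le\ell_a^N+\ell_{a'}^N$ and $\sum_a|f_{aa'}|^2\le\|f\|_\infty^2$.

Symmetrize the sum in $a,a'$. In each nonzero term, let $\ell$ be an eigenvalue of larger modulus in the pair, and write the other as $\rho\ell$. The term becomes

$$
\tfrac12|f_{aa'}|^2\,\ell^N\,(\rho^r+\rho^{N-r}).
$$

Since $N$ is even, $\ell^N>0$. This gives a representation of the form (25) for $f$, with mass $\mathbb E|f(u_0)|^2$. Now take $f(u)=u\mathbf 1_{|u|\le R}$ and let $R\to\infty$. The masses are bounded and the integrand is continuous on $[-1,1]$, so a weakly convergent subsequence yields Eq. (25).

We have $NS_b=\sum_{r=0}^{N-1}\Xi(r)e^{-iq_br}$. Summing the geometric series gives

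$$
NS_b=\int w_b\,d\mu_N,\qquad w_b(\rho)=\frac{1-\rho^N}{1+\rho^N}\,P_\rho(q_b)\quad(|\rho|<1). \tag{26}
$$

At $\rho=\pm1$, we have $w_b\ge0$ for all $b$, and $w_b=0$ for $0<b<N/2$.

Let $0\le b_1<b<b_2\le N/2$, and write $\cos q_b=t_1\cos q_{b_1}+t_2\cos q_{b_2}$ with $t_i>0$ and $t_1+t_2=1$. For $|\rho|<1$, the reciprocal of $w_b$ is affine in $\cos q_b$, so $1/w_b=t_1/w_{b_1}+t_2/w_{b_2}$. For real $z_1+z_2=1$, the Cauchy–Schwarz inequality gives

$$
w_b\le\frac{z_1^2}{t_1}w_{b_1}+\frac{z_2^2}{t_2}w_{b_2}.
$$

This also holds at $\rho=\pm1$, where $w_b=0$. Integrating against $\mu_N$ and then minimizing over $z_1,z_2$ yields

$$
1/S_b\ge t_1/S_{b_1}+t_2/S_{b_2}.
$$

Since $\cos q_b=1-2\sin^2(\pi b/N)$, this is the claimed concavity.

Finally, $(1-\rho^2)\sin q+2\rho\cos q\le1+\rho^2$, with equality at $\rho=\tan(\pi/4-q/2)$. Equivalently, $P_\rho(q)\le1/\sin q$ for $0<q<\pi$. Equation (26) now gives Eq. (15). ∎

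**Proof of Theorem 6.** (a) Here $\alpha=2\pi b/N$, so the closure condition in Eq. (6) requires that $N$ divide $m(k)$. Since $m(k)$ is odd and $|m(k)|\le N$, we have $m(k)=\pm N$. The only zeros of $H$ are the Bloch modes $\pm b$, and Theorem 4 gives them equal weights.

(b) Let $N$ be even and $G\le1$. In this proof, $C$ denotes constants depending only on $K$ and $s$. On the product of discs of radius $\sqrt G$ around a zero of $H$, we have $H\le CNG$. Hence $Z(G)\ge(\pi G)^Ne^{-CN}$. Dropping the coupling terms gives $Z(2G)\le e^{CN}$. By Jensen's inequality, $2\mathbb EH/G\le\ln[Z(2G)/Z(G)]$, so

$$
\mathbb E\big[(x_j-1)^2+K(y_j-s)^2\big]\le CG\,(1+|\ln G|). \tag{27}
$$

This bound is uniform in $N$ and passes to the law (12) by Fatou's lemma. It also bounds the fourth moments of $u_j$. Theorem 3 therefore gives

$$
\Xi(r)\to\Xi_\infty(r)=\int A_0A_r\prod_{j=1}^r\cos\Delta_j\;d\mathcal P_r\qquad(N\to\infty),
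$$

where we used the independence of the signs. For $r=0$, the limit is the mean of $A_0^2$ under $\mathcal P_1$. By Eq. (27), $A_j\to1$ and $\cos\Delta_j\to\cos\alpha$ in probability as $G\to0$, with bounded fourth moments. Thus $\Xi_\infty(r)\to(\cos\alpha)^r$.

For fixed $r$, the integrand of Eq. (25) differs from $\rho^r$ by at most $|\rho|^{N-r}(1-\rho^{2r})$, which tends to zero uniformly on $[-1,1]$. Moments determine measures on a compact interval. Hence $\mu_N$ converges weakly to a measure $\mu_\infty$ with moments $\Xi_\infty(r)$, and $\mu_\infty$ converges to the unit mass at $\cos\alpha$ as $G\to0$.

Since $P_\rho(q)\le(1-\rho^2)/\sin^2q$, the functions $w_b$ converge uniformly on $[-1,1]$ to the continuous function $\rho\mapsto P_\rho(q)$. Equation (26) then gives Eq. (16). ∎

### C Stochastic averaging with an error estimate

We use two standard results [19] on a diffusion with smooth coefficients and generator $\mathcal L$.

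(i) Suppose $U_1,U_2\ge0$ are smooth, have compact sublevel sets, and satisfy $\mathcal LU_1\le C-U_2$. Then the diffusion does not explode, it has a stationary law, and every stationary law $\pi$ satisfies $\pi(U_2)\le C$.

(ii) Suppose the diffusion is also elliptic and $U_1=U_2=U\ge1$. Then its semigroup satisfies $|e^{\tau\mathcal L}f-\pi(f)|\le C'e^{-c'\tau}U$ for all $|f|\le U$.

The generator of Eq. (2) is $\mathcal L_\epsilon=\epsilon^{-1}\mathcal R+\mathcal M$, where

$$
\mathcal R=X\cdot\nabla_Y-Y\cdot\nabla_X,\qquad \mathcal M=-\nabla W\cdot\nabla_X+\tfrac G2\nabla_Y^2 .
$$

The operator $\mathcal R$ generates the rotations $u\mapsto e^{i\phi}u$. The generator of Eq. (4) is $\mathcal L_0=-\nabla H\cdot\nabla+\frac G4\nabla^2$. If $g$ is rotation invariant, the rotation average of $\mathcal Mg$ is $\mathcal L_0g$, by the definition of $H$. Below, positive constants $C,c$ do not depend on $\epsilon\le1/2$.

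**Step 1: uniform moments.** Set

$$
\Phi=\tfrac12|u|^2+\epsilon X\cdot Y+\epsilon^2W(X)+C_0,\qquad V=Y+\epsilon\nabla W(X).
$$

Since $W$ is bounded below, $C_0$ can be chosen so that $\Phi\ge1+|u|^2/4$. We have $\nabla_X\Phi=X+\epsilon V$ and $\nabla_Y\Phi=Y+\epsilon X$, while the drifts of $X$ and $Y$ are $-V/\epsilon$ and $X/\epsilon$. Therefore

$$
\mathcal L_\epsilon\Phi=\tfrac12NG+|X|^2-X\cdot\nabla W-|V|^2\le C-c\,(|X|^4+|V|^2).
$$

Because $\Phi\le C(1+|X|^6+|V|^2)$, it follows that $\mathcal L_\epsilon\Phi\le C-c\,\Phi^{2/3}$. Also $|\nabla_Y\Phi|^2\le C\Phi$. For every integer $l\ge2$, we thus have

$$
\mathcal L_\epsilon\Phi^l\le l\,\Phi^{l-1}\big(C_l-c\,\Phi^{2/3}\big)\le C_l'-\Phi^{l-1}.
$$

By (i), stationary laws exist and all their moments are bounded uniformly in $\epsilon$. Itô's formula then gives $\pi_\epsilon(\mathcal L_\epsilon g)=0$ for all $g\in\mathcal S$.

**Step 2: Poisson equation.** Let $f\in\mathcal S$, and let $f^\circ$ be its rotation average, so that $\pi_0(f^\circ)=\pi_0(f)$. Since $u\cdot\nabla H\ge c|u|^4-C$, result (ii) applies to $\mathcal L_0$ with $U=(1+|u|^2)^l$ for every $l$. Hence

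$$
g_0=-\int_0^\infty\big(e^{\tau\mathcal L_0}f^\circ-\pi_0(f)\big)\,d\tau
$$

is rotation invariant, grows at most polynomially, and solves $\mathcal L_0g_0=f^\circ-\pi_0(f)$. It is smooth by elliptic regularity.

Rescale the ball of radius $(1+|u|)^{-3}$ around $u$ to the unit ball. The rescaled drift and all its derivatives are bounded uniformly in $u$. Interior Schauder estimates then bound each derivative of $g_0$ by a power of $1+|u|$. Thus $g_0\in\mathcal S$.

**Step 3: corrector.** The function $f_1=f-\pi_0(f)-\mathcal Mg_0$ has zero rotation average. Integration by parts shows that

$$
g_1(u)=\frac1{2\pi}\int_0^{2\pi}(\phi-\pi)\,f_1(e^{i\phi}u)\,d\phi\in\mathcal S
$$

solves $\mathcal Rg_1=f_1$. As $\mathcal Rg_0=0$, we have $\mathcal L_\epsilon(g_0+\epsilon g_1)=f-\pi_0(f)+\epsilon\mathcal Mg_1$. Integrating against $\pi_\epsilon$ gives

$$
\pi_\epsilon(f)-\pi_0(f)=-\epsilon\,\pi_\epsilon(\mathcal Mg_1). \tag{28}
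$$

By Step 1, the right-hand side is $O(\epsilon)$. This is the first claim of Theorem 7.

**Step 4: parity.** Suppose $f$ is even under $u\mapsto\bar u$. Both $\mathcal L_0$ and $\mathcal M$ commute with this map, so $g_0$ and $f_1$ are even. The substitution $\phi\mapsto2\pi-\phi$ shows that $g_1$ is odd. Hence $\mathcal Mg_1$ is odd, and $\pi_0(\mathcal Mg_1)=0$. Applying the first claim to $\mathcal Mg_1\in\mathcal S$ gives $\pi_\epsilon(\mathcal Mg_1)=O(\epsilon)$. Equation (28) now yields Eq. (17). ∎
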